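\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Optimal constants for deflations and boundary-tight maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderon and Tao showed that when a crowned hyperbolic surface deflates onto a ribbon graph, the graph agrees with the spine of the surface up to an error depending on the topology and the systole. We remove the dependence on the systole and find the asymptotically optimal error. On a surface of genus $g$ with $b$ boundary components and $n$ spikes, an edge shrinks by less than $2\log(1+\sqrt2)$ and grows by at most $2\log\frac{12g+5b+n}{4}+o(1)$. Both bounds are attained up to $o(1)$ along every sequence of topological types of growing complexity. The same constants govern boundary-tight maps, for which we also find the dependence on the Lipschitz constant up to a universal additive term.
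\end{abstract}

\maketitle

\section{Introduction}
Thurston showed that the maps of least Lipschitz constant $L$ between two marked closed hyperbolic surfaces all stretch a certain geodesic lamination by exactly $L$ \cite{Th}. Cutting along this {\bf tension lamination} leaves maps $Y\to Y'$ between surfaces with geodesic, possibly crowned, boundary. These are $L$-Lipschitz, respect the markings, and take boundary onto boundary, multiplying arc length there by $L$. Following Calderon and Tao \cite{CT}, we call such maps {\bf boundary-tight}.

The main discovery of \cite{CT} is that a boundary-tight map multiplies the spine of $Y$ by $L$, up to an error. In this paper we find out how large that error can be.

\subsection{Spines and deflations}
Let $\Sigma$ be a connected topological type of surface, with genus $g$, with $b\ge1$ boundary components (closed curves or crowns), and with $n$ spikes in total. Set
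\[N=4g+2b+n-4,\qquad \kappa=12g+5b+n.\]
Every hyperbolic structure $Y$ on $\Sigma$ has area $\pi N$, and $N\le\kappa\le 3N+12$.

The {\bf spine} $\Sp(Y)$ consists of the points with more than one nearest point on $\partial Y$. It is a metric ribbon graph, each edge being given the length of its projection to $\partial Y$. A {\bf deflation} is a $1$-Lipschitz map from $Y$ to a metric ribbon graph $T$ of type $\Sigma$ that respects the markings and is isometric on each boundary geodesic. The natural map $Y\to\Sp(Y)$ is an example. For an arc $\alpha$ on $\Sigma$, let $c_\alpha(T)$ be the length of the edge of $T$ dual to $\alpha$, or $0$ if there is no such edge. Write $c_\alpha(Y)=c_\alpha(\Sp(Y))$.

The deflation theorem of \cite[\S1.2]{CT} bounds $|c_\alpha(T)-c_\alpha(Y)|$ in terms of the topology and the systole of $Y$. Its proof gives a constant of about $7.57+4\rad(Y)$, where $\rad(Y)$ is the largest distance from a point of $Y$ to $\partial Y$. The second term enters only in the upper bound for $c_\alpha(T)$, and it is in general unbounded on Teichm\"uller space. Our first result needs no geometric hypothesis.

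\begin{maintheorem}\label{A}
For every deflation $Y\to T$ and every arc $\alpha$,
\[-2\sinh^{-1}(1)\;<\;c_\alpha(T)-c_\alpha(Y)\;\le\;2\sinh^{-1}(N).\]
\end{maintheorem}

One can therefore ask for the best constants
\[C^+(\Sigma)=\sup\big(c_\alpha(T)-c_\alpha(Y)\big),\qquad C^-(\Sigma)=\sup\big(c_\alpha(Y)-c_\alpha(T)\big),\]
where the suprema run over all deflations of type $\Sigma$ and all arcs. (We exclude the ideal triangle, which has no arcs.) Our main theorem identifies both.

\begin{maintheorem}\label{B}
As $\kappa\to\infty$, uniformly over all topological types $\Sigma$,
\[C^+(\Sigma)=2\log\frac{12g+5b+n}{4}+O(\kappa^{-2/3})
\qquad\text{and}\qquad
C^-(\Sigma)\to2\sinh^{-1}(1)=2\log(1+\sqrt2).\]
\end{maintheorem}

For instance, $C^+$ is $2\log(n/4)+o(1)$ for ideal $n$-gons, and $2\log(3g)+o(1)$ for surfaces with a single closed boundary component.

\subsection{Boundary-tight maps}
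A boundary-tight map $Y\to Y'$ with constant $L$ induces a deflation $Y\to\frac1L\Sp(Y')$ \cite[Lemma 4.2]{CT}, so the bounds above apply to it. Nothing is lost in this step when $L$ is large. For smaller $L$ the error is smaller, in a way we can quantify.

\begin{maintheorem}\label{C}
Consider boundary-tight maps $Y\to Y'$ of type $\Sigma$, with Lipschitz constant $L\ge1$.
\begin{enumerate}
\item Theorems \ref{A} and \ref{B} hold with $c_\alpha(Y')/L$ in place of $c_\alpha(T)$, the suprema now running over all such maps and all $L$.
\item For each fixed $L$, and with a universal implicit constant,
\[\sup\left|\frac{c_\alpha(Y')}{L}-c_\alpha(Y)\right|=2\left(1-\frac1L\right)\log\kappa+O(1).\]
\end{enumerate}
\end{maintheorem}

In particular, spines grow along every Thurston geodesic at a uniformly controlled rate. The corresponding growth estimate in \cite[Theorem 5.13]{CT} assumes a lower bound on the systole.

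\begin{maincor}\label{D}
Let $(X_t)_{t\ge0}$ be a unit-speed Thurston geodesic ray with tension lamination $\lambda$, and let $Y_t$ be the component of $X_t\setminus\lambda$ corresponding to a fixed subsurface $\Sigma$. For every arc $\alpha$ the limit $a_\alpha=\lim e^{-t}c_\alpha(Y_t)$ exists, and for all $t\ge0$,
\[-2\sinh^{-1}(1)\le e^ta_\alpha-c_\alpha(Y_t)\le2\sinh^{-1}(N).\]
\end{maincor}

Two questions are left open. We do not compute $C^\pm(\Sigma)$ exactly for a fixed $\Sigma$, and we do not identify the bounded term in Theorem \ref{C}.(2).

\subsection{Context}
Spines give coordinates on Teichm\"uller space by work of Luo \cite{Luo}, extended to crowns by Calderon and Farre \cite{CF}. Optimal maps to trees also appear in the study of envelopes by Pan and Wolf \cite{PW}, and Nolte \cite{No} has exhibited further flexibility of optimal maps away from the tension lamination. The closest earlier work to ours is \cite{CT}.

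The upper bound in Theorem \ref{B} is a packing estimate. Its model is B\"or\"oczky's density bound \cite{Bo}, as applied by Bavard to embedded discs and collars \cite{Ba1,Ba2} and by DeBlois and Romanelli to surfaces with boundary \cite{DR}. Two features are special to our setting. The region being packed is the preimage of an edge, which need not be convex. Also, the coefficients of $b$ and $n$ come from the fact that a deflation is isometric along the boundary. Our examples use a gluing construction from \cite{Th,CT}, and the proof of Theorem \ref{C}.(2) borrows the idea behind Kerckhoff's lines of minima \cite{Ke}.

\subsection{Outline of paper}
Section \ref{sec:arcs} relates the weight of an arc to its length. In Section \ref{sec:area} we prove Theorem \ref{A} by an area estimate, which Section \ref{sec:pack} refines to give the upper bound for $C^+$. The examples in Section \ref{sec:ex} complete the proof of Theorem \ref{B}. Boundary-tight maps are treated in Section \ref{sec:tight}. All implicit constants are universal.

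\section{Arcs and their weights}\label{sec:arcs}
After fixing notation, we record two elementary estimates on the weight of an arc. The trigonometric formulas we use are in \cite[Chapter 2]{Bu}.

\subsection{Universal covers}
As in \cite{CT}, surfaces are oriented and have no interior cusps, and arcs are simple, essential, and not homotopic into a spike. Ribbon graphs have all valences at least $3$, and one infinite edge for each spike.

View the universal cover $\tY$ as a convex subset of $\HH^2$, with deck group $\Gamma$. Each boundary geodesic $\gamma$ of $\tY$ cuts off a half-plane and an open interval of $\partial\HH^2$, which we say lie {\bf behind} $\gamma$. The group $\Gamma$ is convex cocompact of the second kind (possibly elementary), so its limit set has measure zero. Hence almost every ideal point lies behind some boundary geodesic.

The universal cover $\tT$ is a planar tree on which $\Gamma$ acts freely, and its boundary lines correspond to the boundary geodesics of $\tY$. We identify a deflation with its equivariant lift $F:\tY\to\tT$. Respecting the markings means that $F$ takes each boundary geodesic onto the corresponding line.

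Fix an arc $\alpha$. Its orthogeodesic representative has some length $\ell>0$, and lifts to the common perpendicular $\tilde\alpha$ of two boundary geodesics $\gamma_0,\gamma_1$. Two boundary lines share at most one edge, and $c_\alpha(T)$ is the length of $F(\gamma_0)\cap F(\gamma_1)$.

For $t\in[0,\ell]$, let $s\mapsto\sigma_t(s)$ be the unit-speed geodesic perpendicular to $\tilde\alpha$ at its point with parameter $t$, so that $\sigma_0=\gamma_0$ and $\sigma_\ell=\gamma_1$. In these Fermi coordinates the area element is $\cosh s\,ds\,dt$.

\subsection{Weights versus lengths}
The first lemma is a sharp form of \cite[Lemma 5.5]{CT}, and rests on the same comparison.

\begin{lemma}[Short arcs are heavy]\label{lem:heavy}
Every deflation satisfies $c_\alpha(T)\ge-2\log\sinh(\ell/2)$. In particular the same bound holds for $c_\alpha(Y)$, and $c_\alpha(Y)\ge-2\log\min(\ell,1)$.
\end{lemma}
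\begin{proof}
The lines $F(\gamma_0)$ and $F(\gamma_1)$ lie in a tree and overlap in length $c_\alpha(T)$. So for large $s$,
\[d\big(F\gamma_0(s),F\gamma_1(s)\big)+d\big(F\gamma_0(-s),F\gamma_1(-s)\big)\ge4s-2c_\alpha(T).\]
In $\tY$, each of the two corresponding distances $d$ satisfies $\sinh(d/2)=\cosh s\sinh(\ell/2)$, so $d=2s+2\log\sinh(\ell/2)+o(1)$. Since $F$ is $1$-Lipschitz, the first claim follows. For the last, use $c_\alpha(Y)\ge0$, and $\sinh(\ell/2)\le\ell$ for $\ell\le1$.
\end{proof}

\begin{lemma}[Edges of the spine]\label{lem:spine}
Let $o$ be the midpoint of $\tilde\alpha$.
\begin{enumerate}
\item We always have $c_\alpha(Y)<2\sinh^{-1}\big(1/\sinh(\ell/2)\big)=2\log\coth(\ell/4)$.
\item Suppose that $\ell\le4$, that every boundary geodesic other than $\gamma_0,\gamma_1$ is at distance at least $R$ from $o$, and that $Q:=e^R\sinh(\ell/2)\ge100$. Then
\[c_\alpha(Y)\ge2\log\coth(\ell/4)-O(1/Q).\]
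\end{enumerate}
\end{lemma}
\begin{proof}
The bisector of $\gamma_0$ and $\gamma_1$ is $\sigma_{\ell/2}$. Let $\sigma_{\ell/2}(s)$ be at distance $\rho$ from $\gamma_0$, with nearest point $\gamma_0(w)$. The formulas for Lambert quadrilaterals give
\[\sinh\rho=\sinh(\ell/2)\cosh s,\qquad\cosh w=\tanh\rho\,\coth(\ell/2).\]
Thus $|w|<\cosh^{-1}\coth(\ell/2)=\log\coth(\ell/4)$. The edge dual to $\alpha$, if there is one, is a compact segment of the bisector. This proves (1).

For (2), note that $e^{|s|}\le e^\rho/\sinh(\ell/2)$. So if $e^{2\rho}\le Q$, then $\rho\le R-|s|$. In that case no boundary geodesic is closer to $\sigma_{\ell/2}(s)$ than $\gamma_0$ and $\gamma_1$ are, and this point lies on the edge dual to $\alpha$. Hence
\[\cosh\frac{c_\alpha(Y)}2\ge\frac{Q-1}{Q+1}\coth(\ell/2).\]
The right side exceeds $1.01$, and on $[1.01,\infty)$ the function $\cosh^{-1}x$ is Lipschitz in $\log x$.
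\end{proof}

\section{Deflations without the systole}\label{sec:area}
In this section we prove Theorem \ref{A}. The idea is that the preimage of a long edge embeds in $Y$ and has exponentially large area.

Here and in Section \ref{sec:pack}, when $c_\alpha(T)>0$ we let $e$ be the edge $F(\gamma_0)\cap F(\gamma_1)$, let $y$ be its midpoint, and set
\[r=c_\alpha(T)/2.\]
Distinct translates of $y$ are at least $2r$ apart. Every boundary line that does not contain $e$ is at distance at least $r$ from $y$. Since $F$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:far}
d(p,\gamma)\ge r\quad\text{for all }p\in F^{-1}(y)\text{ and all boundary geodesics }\gamma\ne\gamma_0,\gamma_1.
\end{equation}

\begin{lemma}[Long edges take up area]\label{lem:tube}
For every interval $J\subset[0,\ell]$ there is a point $\sigma_t(s)\in F^{-1}(y)$, with $t$ in the interior of $J$, such that
\[2|J|\sinh r\cosh s\le\pi N.\]
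\end{lemma}
\begin{proof}
Let $U\subset\tY$ be the preimage of the interior of $e$. It is disjoint from its translates, so its area is at most $\pi N$. By Fubini, for a positive-measure set of $t\in J$ the slice $U\cap\sigma_t$ has mass at most $\pi N/|J|$ with respect to $\cosh s\,ds$. Choose such a $t$ for which both ends of $\sigma_t$ lie behind boundary geodesics.

These two boundary geodesics are on opposite sides of $\tilde\alpha$, so their images are on opposite sides of $e$. Therefore $F(\sigma_t(s))=y$ for some $s$. By \eqref{eq:far} the segment $\sigma_t((s-r,s+r))$ lies in $\tY$, and by the Lipschitz property it lies in $U$. Its mass is $2\sinh r\cosh s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $u=\min(1,\sinh(\ell/2))$. By Lemma \ref{lem:heavy}, both $c_\alpha(T)$ and $c_\alpha(Y)$ are at least $-2\log u$. Lemma \ref{lem:spine}.(1) then gives
\[c_\alpha(Y)-c_\alpha(T)<2\sinh^{-1}(1/u)+2\log u=2\log\big(1+\sqrt{1+u^2}\big)\le2\sinh^{-1}(1).\]

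For the other bound we may assume $r>0$. By concavity, $\ell\ge2\sinh^{-1}u\ge2u\sinh^{-1}(1)\ge\pi u/2$. So Lemma \ref{lem:tube} with $J=[0,\ell]$ gives $u\sinh r\le N$. Hence
\[ue^r=u\sinh r+\sqrt{u^2+u^2\sinh^2r}\le N+\sqrt{1+N^2},\]
and $c_\alpha(T)-c_\alpha(Y)\le2\log(ue^r)\le2\sinh^{-1}(N)$.
\end{proof}

\section{Packing a long edge}\label{sec:pack}
The previous proof allows the preimage of $e$ to fill all of $Y$. We now account for the space that must be left over. The key statement is the following.

\begin{proposition}[Packing]\label{prop:pack}
Suppose that $r\ge1$, and let $P\subset F^{-1}(y)$ be a set of $K\ge2$ points. Then
\[\Area\Big(\tY\cap\bigcup_{p\in P}B(p,r)\Big)\le\kappa+O(K).\]
\end{proposition}

We first deduce the upper bound for $C^+$ (Section \ref{subsec:upper}), and then prove the Proposition (Section \ref{subsec:voronoi}).

\subsection{The upper bound}\label{subsec:upper}
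\begin{proof}[Proof that $C^+(\Sigma)\le2\log(\kappa/4)+O(\kappa^{-2/3})$, assuming Proposition \ref{prop:pack}]
Let $\kappa$ be large and set $\ell_0=\min(\ell,4)$. Lemma \ref{lem:heavy} gives $c_\alpha(T)-c_\alpha(Y)\le2\log(\ell_0e^r)$, so we may assume that
\[\ell_0e^r\ge\kappa/4.\]
Then $e^r\ge\kappa/16$ and $\ell_0\sinh r\ge\kappa/10$.

Let $K=\lceil\kappa^{1/3}\rceil$ and cut $[0,\ell_0]$ into $K$ equal intervals $J_i$. Lemma \ref{lem:tube} provides distinct points $p_i=\sigma_{t_i}(s_i)\in F^{-1}(y)$, with $t_i\in J_i$ and $x_i:=\cosh s_i\le16K$.

Fix $t\in J_i$. Let $D$ be the distance from $p_i$ to $\sigma_t$, realized at $\sigma_t(s^*)$. Then
\[\sinh D=x_i\sinh|t-t_i|\le5x_i/K\le80,\qquad\cosh D\cosh s^*=x_i\cosh(t-t_i)\ge x_i.\]
The ball $B(p_i,r)$ meets $\sigma_t$ in a segment centered at $\sigma_t(s^*)$, whose half-length $r'$ satisfies $\cosh r'=\cosh r/\cosh D$. This segment lies in $\tY$ by \eqref{eq:far}. Its mass with respect to $\cosh s\,ds$ is
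\[2\cosh s^*\sinh r'\ge\frac{x_i}{\cosh^2D}\cdot2\sqrt{\cosh^2r-\cosh^2D}\ge\frac{e^r\big(1-O(e^{-2r})\big)}{1/x_i+25x_i/K^2}.\]
The denominator is convex in $x_i\in[1,16K]$, so for large $K$ it is at most $1+25/K^2$. Integrating over $t\in[0,\ell_0]$ and applying Proposition \ref{prop:pack}, we obtain
\begin{equation}\label{eq:pack}
\ell_0e^r\le\big(\kappa+O(K)\big)\big(1+O(K^{-2})\big)=\kappa\big(1+O(\kappa^{-2/3})\big).
\end{equation}

It remains to show that
\begin{equation}\label{eq:cY}
c_\alpha(Y)\ge2\log(4/\ell_0)-O(1/\kappa).
\end{equation}
This is trivial if $\ell\ge4$. Otherwise, Lemma \ref{lem:tube} with $J=[0,\ell]$ gives a point $\sigma_t(s)\in F^{-1}(y)$ with $\cosh s\le16$, which is within distance $6$ of $o$. By \eqref{eq:far}, Lemma \ref{lem:spine}.(2) applies with $R=r-6$ and $Q\ge e^{-6}\kappa/8$. Since $\coth(\ell/4)\ge4/\ell$, this proves \eqref{eq:cY}. Combining \eqref{eq:pack} and \eqref{eq:cY} bounds $2r-c_\alpha(Y)$ as required.
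\end{proof}

\subsection{Counting wedges}\label{subsec:voronoi}
The following lemma is the local form of the density bound.

\begin{lemma}[Three per triangle]\label{lem:three}
Let $r\ge1$. If a hyperbolic triangle is inscribed in a circle and has all sides at least $2r$, then its angles satisfy $(A_1+A_2+A_3)(\cosh r-1)\le3$.
\end{lemma}
\begin{proof}
Let $a_i$ be the side opposite $A_i$, and put $x_i=\sinh(a_i/2)/\sinh r\ge1$. In a circle of radius $\varrho$, a chord of length $a$ subtending the angle $\theta$ has $\sinh(a/2)=\sinh\varrho\sin(\theta/2)$. So the $x_i$ are the sides of a Euclidean triangle.

The law of cosines reads $\cosh a_1=\cosh(a_2-a_3)+2\sinh a_2\sinh a_3\sin^2(A_1/2)$. Since $\sinh a\ge2\sinh^2(a/2)$, it gives
\[2\sin(A_1/2)\sinh r\le\frac{x_1}{x_2x_3}\le\frac1{x_2}+\frac1{x_3}\le2.\]
For $r\ge1$ we have $\sinh r\ge\cosh(r/2)$, so $\cos(A_1/2)\ge\tanh(r/2)$. Hence
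\[A_1(\cosh r-1)\le2\tan(A_1/2)\tanh(r/2)\sinh r\le\frac{x_1}{x_2x_3}.\]

It now suffices to prove $x_1^2+x_2^2+x_3^2\le3x_1x_2x_3$. Assume $x_1\ge x_2\ge x_3$. By convexity in $x_1$, we need only check $x_1=x_2$ and $x_1=x_2+x_3$. The first case is clear. The second holds because $x_2x_3(x_2+x_3)$ is at least $x_2^2+x_3^2$ and also at least $2x_2x_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
Call the points of $\Gamma P$ {\bf sites}. They form $K$ orbits. Call two sites {\bf siblings} if they have the same image under $F$. Sites that are not siblings are at least $2r$ apart.

Let $V_p\subset\HH^2$ be the Voronoi cell of the site $p$. A point within $r$ of $P$ has its nearest site in $P$. So we must bound the sum over $p\in P$ of the areas of
\[W_p:=\tY\cap V_p\cap B(p,r).\]

{\medskip\noindent\em Step 1: the decomposition.}
Let $\Omega\subset\partial\HH^2$ be the domain of discontinuity. The compact surface $(\HH^2\cup\Omega)/\Gamma$ has genus $g$ and has $b$ boundary circles, one for each boundary component of $\Sigma$. Each $V_p$ lies in the Dirichlet polygon centered at $p$. It is therefore a finite-sided polygon whose closure meets $\partial\HH^2$ in finitely many {\bf ideal arcs} of $\Omega$, possibly of length zero.

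An {\bf exit} is a Voronoi edge together with one of its ideal endpoints. Every boundary circle carries at least one exit, since no component of $\Omega$ lies in the closure of a single cell.

The sites around a Voronoi vertex of valence $k$ span a convex polygon inscribed in a circle. Cut these polygons equivariantly into $k-2$ {\bf Delaunay triangles}. Suppose that modulo $\Gamma$ there are $v$ Voronoi vertices, $E$ Voronoi edges, $m$ exits and $M$ Delaunay triangles. Then $2E=M+2v+m$ and $v-E+K=2-2g-b$, so
\begin{equation}\label{eq:euler}
M+m=2K+4g+2b-4.
\end{equation}

The directions at a site $p$ are divided into wedges of three kinds:
\begin{enumerate}
\item[(a)] the corners at $p$ of Delaunay triangles;
\item[(b)] for each exit of $V_p$, the wedge between its ideal endpoint and the site across its edge;
\item[(c)] the wedges subtending the ideal arcs of $V_p$.
\end{enumerate}
Indeed, in the Klein model centered at $p$, these wedges subdivide the normal cones of the convex body $\overline{V_p}$. The {\bf cost} of a wedge is the area of its intersection with $W_p$. A wedge of angle $A$ costs at most $A(\cosh r-1)$. We must bound the total cost modulo $\Gamma$.

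{\medskip\noindent\em Step 2: exceptional wedges.}
Call a Delaunay triangle or an exit {\bf exceptional} if two of its sites are siblings. The segments that join sites of adjacent cells, together with the chosen diagonals, form an embedded planar graph. So at most $3K$ of them join two points of $P$. Each has two sides, and each side faces a triangle or an exit. Modulo $\Gamma$ there are therefore at most $6K$ exceptional triangles and exits.

A wedge of kind (a) or (b) meets $V_p$ inside the polygon bounded by the two sides of the wedge and the one or two bisectors involved. This polygon has at most four vertices, finite or ideal, and so has area at most $2\pi$. Thus exceptional triangles and exits cost $O(K)$ in total.

For $p\in P$, we also call exceptional the directions that point behind $\gamma_0$ or $\gamma_1$. The part of $\tY$ seen in these directions consists of two triangles, so they too cost $O(K)$ in total.

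{\medskip\noindent\em Step 3: triangles and exits.}
By Lemma \ref{lem:three}, the corners of a non-exceptional triangle cost at most $3$ together.

Consider a non-exceptional exit between sites $p$ and $q$, with $d(p,q)=2\rho\ge2r$. Each of its two wedges has angle $\tan^{-1}(1/\sinh\rho)$. Together they cost at most
\begin{equation}\label{eq:exit}
\frac{2(\cosh r-1)}{\sinh\rho}\le2e^{-(\rho-r)}.
\end{equation}

{\medskip\noindent\em Step 4: ideal arcs.}
Let $\gamma(s)$ be a unit-speed boundary geodesic. Label each ideal point behind $\gamma$ by the parameter $s$ of its orthogonal projection to $\gamma$. For a site $p$, let $F\gamma(t_p)$ be the point of $F(\gamma)$ nearest to $F(p)$.

Suppose that $F(p)\notin F(\gamma)$. Because $F$ is isometric on $\gamma$, we have $d(p,\gamma(s))\ge r+|s-t_p|$ for all $s$. Let $D=d(p,\gamma)$, realized at $\gamma(s_p)$, so that $\cosh d(p,\gamma(s))=\cosh D\cosh(s-s_p)$. Letting $s\to\pm\infty$ gives
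\[\cosh D\ge e^{r+|s_p-t_p|}.\]
By the formula for the Poisson kernel, the visual measure from $p$ on the interval behind $\gamma$ is
\[\frac{ds}{\cosh D\cosh(s-s_p)+\sinh D}\le\frac{ds}{(e^r-1)\big(\cosh(s-t_p)+1\big)}.\]
Put $\phi(s)=\frac12\tanh(s/2)$. Since $\cosh r-1\le(e^r-1)/2$, the wedge subtending an interval $[s',s'']$ costs at most
\begin{equation}\label{eq:arc}
\phi(s''-t_p)-\phi(s'-t_p).
\end{equation}
If instead $F(p)\in F(\gamma)$, then the wedge is exceptional and has already been counted. We include the nonnegative term \eqref{eq:arc} for it anyway.

Now add up \eqref{eq:arc} along $\gamma$, over one period if $\gamma$ covers a closed curve, and group the terms by exits. An exit at $s$ between the sites $p$ and $q$ receives the {\bf surcharge}
\[\phi(s-t_p)-\phi(s-t_q)\le\tanh(\eta/4),\qquad\eta:=|t_p-t_q|.\]
In the closed case nothing is left over, by equivariance. If $\gamma$ is a side of a crown, the leftover is $\phi(\infty)-\phi(-\infty)=1$, and there are $n$ such sides. The surcharge vanishes for exceptional exits, and there is none for an exit located at the tip of a spike.

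{\medskip\noindent\em Step 5: the total.}
Apart from exceptional costs, each exit costs at most $3$, surcharge included. We claim that it costs at most $2$ if it lies on a boundary circle whose component of $\partial\Sigma$ is disjoint from $\alpha$.

We need only consider a non-exceptional exit behind some $\gamma$. The line $F(\gamma)$ contains no translate of $e$, so $F(p)$ and $F(q)$ are both at distance at least $r$ from it. Their projections to the line are $\eta$ apart, and $p,q$ are not siblings. Hence $2\rho\ge2r+\eta$. With $z=e^{-\eta/2}$, the cost \eqref{eq:exit} plus the surcharge is at most
\[2z+\frac{1-z}{1+z}\le1+z\le2.\]

There are at least $b-2$ such circles, and each carries an exit. By \eqref{eq:euler}, the total cost is at most
\[3(M+m)-(b-2)+n+O(K)=12g+5b+n+O(K).\qedhere\]
\end{proof}

\section{Extremal deflations}\label{sec:ex}
We now finish the proof of Theorem \ref{B}. All of our examples are glued from ideal triangles. Section \ref{subsec:glue} recalls the construction, and the two later subsections choose the graphs.

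\subsection{Gluing ideal triangles}\label{subsec:glue}
An ideal triangle has a central region bounded by three pairwise tangent horocyclic arcs. Each of the three remaining spikes is foliated by horocyclic arcs, and the arc at {\bf depth} $d$ has length $e^{-d}$. The following is the trivalent case of \cite[Construction 7.1 and Proposition 7.5]{CT}.

\begin{construction}\label{con}
Let $T$ be a trivalent metric ribbon graph of type $\Sigma$. Spin its dual arcs along $\partial\Sigma$ to get an ideal triangulation, and glue ideal triangles with shears equal to the edge lengths of $T$. The result is a surface $Y(T)$, and collapsing horocyclic arcs gives a deflation $F:Y(T)\to T$.

Explicitly, orient all boundary geodesics and lines in the direction of spinning. Each vertex $v$ of $\tT$ lies on three boundary lines. The forward endpoints of the three corresponding geodesics span a triangle $\Delta_v$. The map $F$ sends the central region of $\Delta_v$ to $v$. It sends the arc at depth $d$ in a spike to the point at distance $d$ ahead of $v$ on the corresponding line.

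For $L\ge1$, Thurston's stretch maps of the triangles \cite[\S\S2, 4]{Th} assemble to a boundary-tight map $Y(T)\to Y(L\cdot T)$ with constant $L$.
\end{construction}

Let $e$ be a compact edge of $\tT$, with length $c$ and dual arc $\alpha$. The lines $F(\gamma_0)$ and $F(\gamma_1)$ cross $e$ in opposite directions. Let $v_i$ be the vertex at which $F(\gamma_i)$ enters $e$, and set
\[H_i=\sum_we^{-d(w,v_i)},\]
where $w$ runs over the vertices of $F(\gamma_i)$ up to and including $v_i$.

\begin{lemma}[Length of a dual arc]\label{lem:H}
On $Y(T)$ we have $\sinh^2(\ell/2)=H_0H_1e^{-c}$.
\end{lemma}
\begin{proof}
Work in the upper half-plane. Put the forward endpoints of $\gamma_0$ and $\gamma_1$ at $\infty$ and $0$, so that the imaginary axis is the common side of $\Delta_{v_0}$ and $\Delta_{v_1}$. Normalize so that $F$ takes its points at heights $1$ and $e^c$ to $v_0$ and $v_1$, with $\Delta_{v_0}$ on the left.

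The triangles $\Delta_w$ counted in $H_0$ form the fan at $\infty$ between this side and $\gamma_0$. The horocycle at height $1$ crosses $\Delta_w$ at depth $d(w,v_0)$, so $\Delta_w$ has Euclidean width $e^{-d(w,v_0)}$. Thus $\gamma_0$ has endpoints $-H_0$ and $\infty$. Applying $z\mapsto-e^c/z$, we see in the same way that $\gamma_1$ has endpoints $0$ and $e^c/H_1$. The distance between these two geodesics is given by the stated formula.
\end{proof}

We assemble ribbon graphs of type $\Sigma$ from standard pieces. Choose a boundary component with the largest number $n_1\ge0$ of spikes, and call it the {\bf outer} one. Each piece comes with a stem by which it is attached:
\begin{itemize}
\item There are $n_1$ {\bf rays}. A ray is just an infinite stem, and has weight $1$.
\item There are $g$ {\bf handles}. A handle is the trivalent spine of a one-holed torus, with a stem attached in the middle of an edge. It has weight $12$.
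\item There are $b-1$ {\bf holes}, one for each other boundary component. The hole with $k\ge0$ spikes is a circle with $k$ infinite edges inside and a stem outside. It has weight $k+5$.
\end{itemize}
The total weight is $\kappa-5$. Using the stems as the leaf edges of any planar trivalent tree gives a trivalent ribbon graph of type $\Sigma$. The outer boundary makes $9$ visits to vertices as it goes around a handle, and $k+2$ as it goes around a hole. In both cases this is the weight minus $3$.

\subsection{Edges that grow}\label{subsec:grow}
\begin{proof}[Proof that $C^+(\Sigma)\ge2\log(\kappa/4)-O(1/\kappa)$]
Let $\kappa$ be large. Distribute the handles and holes greedily into two groups, whose weights then differ by at most $\max(12,n_1+5)$. Distribute the rays so as to reduce the difference to at most $12$. Each group now has weight $\kappa/2-O(1)$.

Attach one group to each end $v_i$ of an edge $e$, as follows. Begin with a path starting at $v_i$, having one vertex for each ray in the group. The line $F(\gamma_i)$, followed backwards from $v_i$, runs along one side of this path. Attach all the rays on the other side. At the far end of the path attach a planar trivalent tree that carries the handles and holes of the group. If there are no rays, attach this tree directly to $e$. If there are no handles or holes, end the path with the last ray.

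Followed backwards, $F(\gamma_i)$ passes every vertex of the path and then goes all the way around the tree, without crossing a translate of $e$. A tree carrying $q$ pieces has $q-1$ vertices of its own, and each is visited three times. So the line passes $h_i\ge\kappa/2-O(1)$ vertices of $\tT$ in this way.

Give $e$ length $c$, and give every other compact edge length $\varepsilon$. Then $H_i\ge h_ie^{-h_i\varepsilon}$, and $H_i$ does not increase with $c$. Fix $\varepsilon$ and let $c\to\infty$. Lemmas \ref{lem:H} and \ref{lem:spine}.(1) give
\begin{equation}\label{eq:grow}
c_\alpha(Y(T))\le c-\log(H_0H_1/4)+o(1).
\end{equation}
Letting $\varepsilon\to0$ afterwards, we conclude that $C^+(\Sigma)\ge\log(h_0h_1/4)$.
\end{proof}

\subsection{Edges that shrink}
\begin{proof}[Proof that $C^-(\Sigma)\to2\sinh^{-1}(1)$]
The upper bound is Theorem \ref{A}. For the lower bound, fix an integer $k$. The number $g+b-1+n_1$ of pieces tends to infinity with $\kappa$, because $n\le bn_1$. So for large $\kappa$ we can choose the planar tree to have an edge $e=[v_0,v_1]$ such that, for $i=0,1$:
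\begin{itemize}
\item the line $F(\gamma_i)$ arrives at $v_i$ along the stem of a piece, and
\item the third edge at $v_i$ leads to a complete binary tree of depth $k$, made of interior vertices of the planar tree.
\end{itemize}
Give these two stems length $1/\varepsilon$, unless they are infinite. Give all other compact edges length $\varepsilon$, so that $c_\alpha(T)=\varepsilon$. As $\varepsilon\to0$ we have $H_i\to1$, and so $\sinh(\ell/2)\to1$ by Lemma \ref{lem:H}.

The triangles of $v_0$, $v_1$ and the two binary trees form an ideal polygon in $\tY$. As $\varepsilon\to0$, it converges to a polygon $\Pi_k$ in the Farey tessellation, since the shears tend to $0$. The geodesics $\gamma_0$ and $\gamma_1$ converge to two sides of $\Pi_k$. Any other boundary geodesic either lies on or beyond one of the remaining sides of the polygon, or has both endpoints in one of two intervals that shrink to points. (In the proof of Lemma \ref{lem:H}, one of these intervals is $[-H_0,-1]$.)

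The Farey tessellation is locally finite, so the remaining sides of $\Pi_k$ leave every compact set as $k\to\infty$. Taking $k$ large and then $\varepsilon$ small, we can therefore make $R$ in Lemma \ref{lem:spine}.(2) as large as we like. Then $c_\alpha(Y(T))-c_\alpha(T)$ is as close as we like to $2\sinh^{-1}(1)$. This completes the proof of Theorem \ref{B}.
\end{proof}

\section{Prescribed Lipschitz constants}\label{sec:tight}
We turn to boundary-tight maps $Y\to Y'$. Write $\ell$ and $\ell'$ for the lengths of $\alpha$ on $Y$ and $Y'$. The one new ingredient is a bound on how quickly an arc can shrink.

\begin{proposition}[Arcs shrink slowly]\label{prop:shrink}
If $Y\to Y'$ is boundary-tight with constant $L$, and $(\ell')^{1/L}\le1/100$, then
\[\ell\le7N^{1-1/L}(\ell')^{1/L}.\]
\end{proposition}

\subsection{Comparison with a stretch line}
We use three known facts about a complete, finite-area hyperbolic surface $X$. Measured laminations are understood to have compact support.
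\begin{enumerate}
\item[(i)] Every nonzero cotangent vector to Teichm\"uller space at $X$ equals $d\ell_\mu$ for some measured lamination $\mu$ \cite[Theorem 5.1]{Th}.
\item[(ii)] Any two points of Teichm\"uller space are joined by a Weil--Petersson geodesic, along which length functions are convex \cite{Wo}. By approximation, this includes the lengths of measured laminations.
\item[(iii)] Let $\tau$ be a geodesic lamination whose complementary regions are ideal triangles. There is a bi-infinite stretch line through $X$ along $\tau$. Moving along it for time $t\in\mathbb R$ multiplies by $e^t$ both arc length on the leaves of $\tau$ and the depth of each horocyclic arc, and it preserves the horocyclic foliation \cite[\S4]{Th}; see also \cite{PT}.
\end{enumerate}
The device of replacing a geodesic by leaf segments and horocyclic arcs, used below, is standard; compare \cite{The}.

\begin{proof}[Proof of Proposition \ref{prop:shrink}]
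Double along the boundary to get an $L$-Lipschitz map $X\to X'$ between complete surfaces of area $2\pi N$. The arc $\alpha$ doubles to a simple closed geodesic $\delta$, of length $2\ell$ on $X$ and $2\ell'$ on $X'$.

By (i), there is a $\mu$ with $d\ell_\delta+d\ell_\mu=0$ at $X$. By (ii), the function $\ell_\delta+\ell_\mu$ attains its global minimum at $X$. Extend the support of $\mu$ to a lamination $\tau$ as in (iii). Its $2N$ triangles have $6N$ spikes. Let $\widehat X$ be the point at time $-\log L$ on the stretch line through $X'$ along $\tau$. Then
\[\ell_\mu(\widehat X)=\ell_\mu(X')/L\le\ell_\mu(X),\qquad\text{and therefore}\qquad2\ell\le\ell_\delta(\widehat X).\]

If $\delta$ is a leaf of $\tau$, then $\ell_\delta(\widehat X)=2\ell'/L$ and we are done. Otherwise, on $X'$, each component $I_j$ of $\delta\setminus\tau$ joins the two sides of a spike. If its endpoints have signed depths $y_j$ and $y_j'$, the distance formula in the upper half-plane gives
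\[e^{-(y_j+y_j')/2}\le2\sinh(|I_j|/2).\]
Since $\sum|I_j|\le2\ell'\le1/50$, every $I_j$ lies at depth greater than $3$.

The measure of $\delta$ transverse to the horocyclic foliation is at most $2\ell'$. So the horocyclic leaf through a point of $\delta\cap\tau$ follows $\delta$ all the way around, crossing each leaf of $\tau$ within $2\ell'$ of where $\delta$ does. It crosses the spike of $I_j$ at some depth $d_j$, and
\[\sum_je^{-d_j}\le e^{2\ell'}\sum_j2\sinh(|I_j|/2)\le3\ell'.\]
Closing it up by a segment of $\tau$ of length at most $2\ell'$ gives a curve homotopic to $\delta$. The length of a horocyclic leaf is the sum of the lengths of its arcs in the spikes. So on $\widehat X$ this curve shows that
\[\ell_\delta(\widehat X)\le2\ell'/L+\sum_je^{-d_j/L}.\]

By the collar lemma \cite[Chapter 4]{Bu}, distinct crossings of $\delta$ with a leaf of $\tau$ on $X'$ are at least $2\log(1/\ell')$ apart along that leaf. Hence the depths $d_j$ that belong to one spike differ pairwise by at least $\log(1/\ell')$. Summing a geometric series, we see that each spike contributes at most twice its largest term to the last sum. H\"older's inequality over the $6N$ spikes now gives
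\[2\ell\le2\ell'+2(6N)^{1-1/L}(3\ell')^{1/L}\le14N^{1-1/L}(\ell')^{1/L}.\qedhere\]
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{D}}
\begin{proof}[Proof of Theorem \ref{C}]
The upper bounds in (1) follow from the deflation $Y\to\frac1L\Sp(Y')$. For sharpness, recall that every example in Section \ref{sec:ex} has the form $Y(T)\to T$, and consider the boundary-tight map $Y(T)\to Y(L\cdot T)$. Theorem \ref{A}, applied to the deflation $Y(L\cdot T)\to L\cdot T$, shows that
\[c_\alpha\big(Y(L\cdot T)\big)/L\to c_\alpha(T)\qquad\text{as }L\to\infty.\]

For the upper bound in (2), part (1) already bounds $c_\alpha(Y)-c_\alpha(Y')/L$ by a universal constant. In the other direction, Lemma \ref{lem:spine}.(1) gives $c_\alpha(Y')\le2\log(5/\min(\ell',1))$. If $(\ell')^{1/L}>1/100$, it follows that $c_\alpha(Y')/L=O(1)$. Otherwise, Lemma \ref{lem:heavy} and Proposition \ref{prop:shrink} give
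\[\frac{c_\alpha(Y')}L-c_\alpha(Y)\le\frac2L\log\frac5{\ell'}+2\log\ell\le2\left(1-\frac1L\right)\log N+2\log35.\]

For the lower bound in (2) we may assume that $\kappa$ is large. Take $T$ as in Section \ref{subsec:grow}, with $Y=Y(T)$ and $Y'=Y(L\cdot T)$. The sums $H_i$ do not increase when $T$ is scaled up. So Lemmas \ref{lem:heavy} and \ref{lem:H} give $c_\alpha(Y')\ge Lc-\log(H_0H_1)$. Together with \eqref{eq:grow}, as $c\to\infty$ this yields
\[\frac{c_\alpha(Y')}L-c_\alpha(Y)\ge\left(1-\frac1L\right)\log(H_0H_1)-\log4-o(1).\]
For small $\varepsilon$ we have $H_i\ge\kappa/3$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For $s>t$, an optimal homeomorphism $X_t\to X_s$ restricts to a boundary-tight map $Y_t\to Y_s$ with constant $e^{s-t}$. By Theorem \ref{C}.(1),
\[-2\sinh^{-1}(1)<e^t\cdot e^{-s}c_\alpha(Y_s)-c_\alpha(Y_t)\le2\sinh^{-1}(N).\]
Dividing by $e^t$ shows that $e^{-s}c_\alpha(Y_s)$ is Cauchy as $s\to\infty$. Passing to the limit gives the stated bounds.
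\end{proof}

\end{document}
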